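# Varieties of CM-type and Tate classes

Claude

*Autonomous unpublished manuscript*

Ekedahl ([Ek]) calls a variety of CM-type when algebraic correspondences separate the Hodge pieces of its cohomology, and he shows that this cohomology is then governed by Hecke characters. We will show that algebraic cycles can be dispensed with. In characteristic 0 it is enough that $\ell$-adic Tate classes separate the Hodge–Tate pieces, for one prime $\ell$ and at one place. The semi-simplified $r$-adic cohomology is then, for all primes $r$ and over the ground field itself, that of a single CM-motive with rational coefficients. We also remove the hypotheses of separability, Hodge degeneration and multiplicity one from Ekedahl's main theorem, and we settle the two problems he raises after it: we describe the Galois action without extending the ground field, and we prove that crystalline cohomology is geometrically constant. As an application we obtain cases of the unramified Fontaine–Mazur conjecture for representations coming from geometry.

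## 1. Preliminaries.

Throughout, $k$ is a finitely generated field of characteristic $p\ge0$ and $k_0$ is the algebraic closure of the prime field in $k$. We put $\Gamma:=\mathrm{Aut}(\bar k/k)$ and let $\Delta$ be the kernel of $\Gamma\to \mathrm{Gal}(\bar k_0/k_0)$. We fix a smooth and proper variety $X$ over $k$ and a degree $n$. (A variety with finitely many correspondences over any field descends to such a $k$.) For a prime $r\neq p$ we put
$$H_r:=H^n(X_{\bar k},\mathbf Q_r),\qquad N:=\dim H_r,\qquad h^i:=\dim_kH^{n-i}(X,\Omega^i).$$
For a representation $V$ of $\Gamma$ we write $V^{ss}$ for its semi-simplification and $G^0(V)$ for the identity component of the Zariski closure of the image of $\Gamma$. An Artin representation is a $\bar{\mathbf Q}$-representation with open kernel. The letter $\iota$ denotes an embedding $\bar{\mathbf Q}\to\bar{\mathbf Q}_r$.

We extend $X$ to a smooth and proper scheme over a connected scheme $B$ with function field $k$, smooth over $\mathbf Z$ or $\mathbf F_p$, and we shrink $B$ whenever convenient. A closed point $b$ has a residue field of order $q_b$ and a geometric Frobenius $F_b$. By a *valuation at $b$* we mean a valuation $w$ of $\bar{\mathbf Q}$ with $w(q_b)=1$. A *$q$-Weil number* is an algebraic integer whose archimedean absolute values all equal $q^{n/2}$. By Kronecker's theorem, two $q$-Weil numbers with the same valuations above $q$ differ by a root of unity.

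The conjugates of the $F_b$ are dense in $\pi_1(B[1/r])$, and when $p=0$ it suffices to use those $b$ for which $q_b$ is prime ([Se1: Ch. 9]). We need two further facts.

**(1.1)** The characteristic polynomial $P_b$ of $F_b$ on $H_r$, $r\nmid q_b$, has rational coefficients, is independent of $r$, and equals that of Frobenius on the crystalline cohomology of the fibre. Its roots are $q_b$-Weil numbers. For a correspondence $a$, the traces of $aF_b^m$ are rational and independent of $r$. (See [De1], [K-M], and [C-L] for the non-projective case.)

**(1.2)** If $p=0$, $w$ is a valuation at $b$ and $\varphi$ is a convex function, then
$$\sum_{P_b(\alpha)=0}\varphi(w(\alpha))\le\sum_ih^i\varphi(i).$$
Indeed, after shrinking $B$, Mazur's theorem ([B-Og: §8]) says that the Newton polygon lies above the Hodge polygon and has the same end points.

The following lemma lets us pass from one valuation to all of them.

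**Lemma 1.3.** *Let $E$ be a finite Galois extension of $\mathbf Q$ and $w_0$ a valuation at $b$. Suppose that the roots of $P_b$, counted with multiplicity, are divided into blocks on each of which $w_0$ is constant. Suppose also that each valuation $w$ agreeing with $w_0$ on $E$ has the same sum as $w_0$ over every block. Then for every root $\alpha$ and every valuation $w$ at $b$, the number $w(\alpha)$ depends only on $\alpha$ and $w|_E$.*

*Proof.* As $P_b$ has rational coefficients, the family $(w(\alpha))_\alpha$ is a permutation of $(w_0(\alpha))_\alpha$, so the two have the same sum of squares. Among families with given block sums, the one that is constant on blocks is the only one with least sum of squares. Hence $w(\alpha)=w_0(\alpha)$ when $w|_E=w_0|_E$. In other words $w_0(g\alpha)=w_0(\alpha)$ for all roots $\alpha$ and all $g\in \mathrm{Gal}(\bar{\mathbf Q}/E)$.

Any two valuations agreeing on $E$ have the form $w_0\gamma$ and $w_0\gamma g$, with $\gamma\in\mathrm{Gal}(\bar{\mathbf Q}/\mathbf Q)$ and $g$ as above. As $E$ is normal and $\gamma\alpha$ is again a root,
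$$w_0(\gamma g\alpha)=w_0\bigl((\gamma g\gamma^{-1})\gamma\alpha\bigr)=w_0(\gamma\alpha).\qquad\square$$

**Lemma 1.4.** *Let $V$ be a subquotient of $H_r\otimes\bar{\mathbf Q}_r$. Let $\Psi$ be a finite set of continuous characters of $\pi_1(B[1/r])$ whose values on the $F_b$ lie in a fixed number field. Suppose that, for a dense set of Frobenius elements, every eigenvalue of $F_b$ on $V$ is a root of unity times some $\psi(F_b)$, $\psi\in\Psi$. Then on an open subgroup of $\Gamma$, $V^{ss}$ is a sum of characters from $\Psi$.*

*Proof.* By (1.1) the roots of unity have bounded degree, so their orders divide a fixed $m$. Let $G$ be the identity component of the Zariski closure of the image of $\Gamma$ in $GL(V)\times\mathbf G_m^\Psi$. By density,
$$\prod_{\psi}\bigl(g^m-\psi(g)^m\bigr)^N=0\quad\text{on }V\text{ for all }g\in G.$$
On the derived group of $G$ the $\psi$ are trivial, so $g^m$ is unipotent there. That group thus contains no non-trivial torus, and $G$ is solvable. By the Lie–Kolchin theorem the composition factors of $V$ under $G$ are characters $\eta$. Each satisfies $\prod_\psi(\eta^m-\psi^m)=0$, and as $G$ is irreducible, $\eta$ is one of the $\psi$. $\square$

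For the rest of this section $p=0$, and we fix inclusions $\bar{\mathbf Q}\subseteq\bar k\subseteq\mathbf C$. An *$r$-adic place* is an embedding $x\colon\bar k\to\bar{\mathbf Q}_r$. Every embedding of $\bar{\mathbf Q}$ extends to one. As $x(k)$ lies in a finite extension of $\mathbf Q_r$, [Fa] gives a decomposition, compatible with correspondences,
$$H_r\otimes\mathbf C_r=\bigoplus_iH^{n-i}(X,\Omega^i)\otimes_{k,x}\mathbf C_r(-i).\tag{1.5}$$
We give the $i$'th piece the *weight $i$ at $x$*.

Call a continuous $r$-adic representation $V$ of $\Gamma$ *admissible* if it factors through $\pi_1(B[1/r])$ for some $B$ and is Hodge–Tate at every $r$-adic place. Admissibility and the grading at $x$ are compatible with tensor products, duals, subquotients and finite extensions of $k$. The grading is therefore given by a cocharacter $\mu_x$ of $G^0(V)$ over $\mathbf C_r$.

We recall the facts on algebraic Hecke characters that we need (cf. [De2: §5], [Se: II, III], [Sc: Ch. 0]). A *type* of weight $m$ on a number field $E\subset\bar{\mathbf Q}$ is a function $t\colon \mathrm{Hom}(E,\bar{\mathbf Q})\to\mathbf Z$ such that $t(\gamma)+t(c\gamma)=m$ for every complex conjugation $c\in\mathrm{Gal}(\bar{\mathbf Q}/\mathbf Q)$. Every type is the algebraic part of a Hecke character $\chi$ of $E$ with values in some number field. The number $\chi(v)$ has absolute values $(Nv)^{m/2}$ and is a unit away from $Nv$. If $Nv$ is a prime that splits completely in $E$ and $w(Nv)=1$, then
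$$w(\chi(v))=t(\gamma),\quad\text{where $\gamma$ is the embedding with } w\circ\gamma=v.\tag{1.6}$$
For each $\iota$ there is a character $\chi_\iota$ of $\mathrm{Gal}(\bar{\mathbf Q}/E)$ with $\chi_\iota(F_v)=\iota\chi(v)$. Its weight at $x$ is $t(\gamma)$, where $\iota\gamma=x|_E$. Every character that is Hodge–Tate above $r$ is of this form.

**Lemma 1.7.** *i) Some positive power of any admissible character is $\chi_\iota$ for a Hecke character $\chi$ of $k_0$.*

*ii) If $V$ is admissible, has only the weight 0 at every $r$-adic place, and $G^0(V)$ is solvable, then $V$ has finite image.*

*Proof.* The image of $\Delta$ in $\pi_1(B_{\mathbf Q})^{ab}$ is finite ([K-L: Thm. 1]), which gives i).

For ii), suppose $G^0(V)\neq1$. Extend $k$ and replace $V$ by a faithful representation of the largest commutative quotient of $G^0(V)$. We may then assume that the image of $\Gamma$ is infinite, abelian and torsion free. By [loc. cit.] the action factors through $\mathrm{Gal}(\bar{\mathbf Q}/k_0)$. All inertia groups have finite image, above $r$ by [Sen] and elsewhere by local class field theory. They therefore act trivially, which contradicts the finiteness of the class number. $\square$

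By a *CM-motive over $k$* we mean a finite dimensional representation of the pull-back $\mathcal T$ of the Taniyama group along $\Gamma\to\mathrm{Gal}(\bar{\mathbf Q}/\mathbf Q)$. For a number field these are the motives for absolute Hodge cycles generated by Artin motives and potentially CM abelian varieties. In general one adds the Artin motives of $k$. We use the following properties ([DMOS: II–IV], [Sc: Ch. I]).

The $\mathbf Q$-group $\mathcal T$ is an extension of $\Gamma$ by the connected Serre group $\mathcal S$, a pro-torus whose characters are the types on all number fields. A motive $M$ has a polarisable Hodge structure $M_{sing}$. Through continuous sections $\Gamma\to\mathcal T(\mathbf Q_r)$ it has $r$-adic realisations $M_r$, written $M_\iota$ when the coefficients are $\bar{\mathbf Q}$. A Hecke character of $k_0$ of type $t$ and weight $m$ is a character of $\mathcal T_{\bar{\mathbf Q}}$ which restricts to $t$ on $\mathcal S$. Its realisations are the $\chi_\iota$, and its Hodge type is $(t(\mathrm{id}),m-t(\mathrm{id}))$.

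The next lemma is well known for number fields (cf. [B-H: §5]).

**Lemma 1.8.** *The image of $\Gamma$ is Zariski dense in $\mathcal T_{\mathbf Q_r}$. A $\bar{\mathbf Q}_r$-representation of $\Gamma$ which on an open subgroup is a sum of Hecke characters is $M_\iota$ for a unique CM-motive $M$ with coefficients in $\bar{\mathbf Q}$. For any such $M$, and $B$ small enough, $\iota^{-1}\mathrm{Tr}(F_b,M_\iota)$ is an algebraic number independent of $\iota$ and of $r\nmid q_b$.*

*Proof.* The closure maps onto $\Gamma$. It contains $\mathcal S$ because a Hecke character of non-zero type has infinite order. A representation as in the statement is a direct factor of one induced from a sum of Hecke characters, which comes from $\mathcal T$. By density the factor comes from a unique representation of $\mathcal T_{\bar{\mathbf Q}_r}$, and this is defined over $\bar{\mathbf Q}$ as $\mathcal T$ is pro-reductive.

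Finally, an irreducible $M$ is induced from the eigenspace of a type $t$, regarded as a representation of the stabiliser of $t$. That eigenspace is a Hecke character of type $t$ tensored with an Artin representation. The last assertion follows. $\square$

We next show that for motives arising from $X$ there is no obstruction to rational coefficients. Put $H_{sing}:=H^n(X(\mathbf C),\mathbf Q)$.

**Lemma 1.9.** *Let $A$ be a semi-simple $\mathbf Q$-algebra of endomorphisms of the Hodge structure $H_{sing}$ which commutes with $\Gamma$ on every $H_r$. Let $\bar M$ be a CM-motive with coefficients in $\bar{\mathbf Q}$ and an action of $A$. Suppose that $\bar M_\iota\cong H_r^{ss}\otimes\bar{\mathbf Q}_r$ as $A[\Gamma]$-modules for all $r$ and $\iota$. Then $\bar M$ with its $A$-action is defined over $\mathbf Q$.*

*Proof.* The category of CM-motives with $A$-action is semi-simple, so we may regard $\bar M$ as a module over $D\otimes\bar{\mathbf Q}$ for a finite dimensional semi-simple $\mathbf Q$-algebra $D$. Varying $\iota$ shows that its isomorphism class is fixed by $\mathrm{Gal}(\bar{\mathbf Q}/\mathbf Q)$. The simple modules belonging to one simple factor $D'$ of $D$ thus occur with a common multiplicity $m$, and we must show that the index of $D'$ divides $m$. This index is the least common multiple of the local indices. Those at places above $r$ divide $m$, since by Lemma 1.8 $H_r^{ss}$ is a $\mathbf Q_r$-form of $\bar M$.

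It remains to show that $m$ is even when $D'$ is ramified at a real place. The corresponding simple module is $\rho\otimes U$, where $\rho$ is a simple $A\otimes\bar{\mathbf Q}$-module and $U$ an irreducible motive of weight $n$. Both are isomorphic to their complex conjugates. Put $\varepsilon=1$ for a real and $\varepsilon=-1$ for a quaternionic module, so that $\varepsilon(\rho)\varepsilon(U)=-1$.

Let $\mathbf R_0:=\bar{\mathbf Q}\cap\mathbf R$. Suppose the quaternions over $\mathbf R_0$ act on a polarised $\mathbf R_0$-Hodge structure of weight $n$. Averaging the polarisation over the quaternion group of order 8 gives an invariant polarisation. Over $\bar{\mathbf Q}$ the space is $\bar{\mathbf Q}^2\otimes V$, and this form is the product of the alternating form on $\bar{\mathbf Q}^2$ and a non-degenerate form of sign $-(-1)^n$ on $V$.

We polarise the simple $\mathbf R_0$-motive containing $U$, and use this construction if $U$ is quaternionic. In either case $U$ gets a perfect pairing into $\bar{\mathbf Q}(-n)$ of sign $(-1)^n\varepsilon(U)$.

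Next, $H_{sing}$ has a polarisation which is $\Gamma$-equivariant on each $H_r$: embed it in the cohomology of a smooth projective modification of $X$ and use an ample class defined over $k$. Restrict it to $e(H_{sing}\otimes\mathbf R_0)$, where $e\in A\otimes\mathbf R_0$ is a primitive idempotent belonging to $\rho$. The same construction gives $\mathrm{Hom}_A(\rho,H_r\otimes\bar{\mathbf Q}_r)$ an equivariant perfect pairing into $\bar{\mathbf Q}_r(-n)$ of sign $(-1)^n\varepsilon(\rho)$. Its semi-simplification has such a pairing too. Indeed, if $I$ is a maximal isotropic subrepresentation then $I^\perp/I$ is semi-simple, and we add the hyperbolic space on $I^{ss}$.

The two signs are opposite. Hence the multiplicity space of $U_\iota$ carries a non-degenerate alternating form, and $m$ is even. $\square$

## 2. CM-type with respect to Tate classes.

When $p>0$ we put $q:=|k_0|$ and let $\deg\colon\Gamma\to\hat{\mathbf Z}$ be the degree map, so that $q_b=q^{\deg F_b}$. We write $W:=W(\bar k)$, with Frobenius $\sigma$, and let $L$ be the $F$-crystal $H^n_{cris}(X_{\bar k}/W)$ modulo torsion. The group $\Gamma$ acts semi-linearly on $L$. The Hodge pieces of $L$ are
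$$\mathrm{gr}^iL:=L^i/(L^{i+1}+pL^{i-1}),\qquad L^i:=\{m\in L: Fm\in p^iL\},$$
and $\dim\mathrm{gr}^iL$ is the multiplicity of $p^i$ as an elementary divisor of $F$. The space $L\otimes\mathbf Q$ is the geometric generic fibre of the $F$-isocrystal $\mathcal E$ on $B$ given by relative crystalline cohomology. This $F$-isocrystal is overconvergent ([Am], building on work of Shiho), and so are all its endomorphisms ([Ke]).

Modules are called *disjoint* if they share no composition factor. For finite dimensional modules this is unaffected by extension of the scalar field.

**Definition 2.1.** i) If $S$ is a set of $k$-correspondences of $X$, then $(X,S)$ is *of CM-type* if the $H^{n-i}(X,\Omega^i)$ are pairwise disjoint $S$-modules.

ii) Let $p=0$ and let $V$ be $H_r$ or $H_r^{ss}$. Then $V$ is *of CM-type at the place $x$* if there is a set $S$ of endomorphisms of $V$, each commuting with an open subgroup of $\Gamma$, for which the graded pieces of $V\otimes\mathbf C_r$ at $x$ are pairwise disjoint.

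iii) Let $p>0$. Then $L$ is *of CM-type* if there is a set $S$ of endomorphisms of $\mathcal E$, preserving $L$, for which the $\mathrm{gr}^iL$ are pairwise disjoint.

Part i) is [Ek: 2.1] without the separability of the algebra generated by $S$ and without the assumption $N=\sum h^i$. In ii) and iii) the elements of $S$ need not be algebraic.

**Lemma 2.2.** *$V$ is of CM-type at $x$ if and only if $\mu_x$ is central in $G^0(V)$. In particular, if $H_r$ is of CM-type at $x$ then so is $H_r^{ss}$.*

*Proof.* The group $G^0(V)$ commutes with $S$, and there are no non-zero $S$-maps between disjoint modules. So $G^0(V)$ preserves the grading. Conversely, if $\mu_x$ is central, let $S$ be the commutant of $G^0(V)$. The projections onto the graded pieces lie in $S\otimes\mathbf C_r$, so the pieces are disjoint. $\square$

**Lemma 2.3.** *Let $(X,S)$ be of CM-type. If $p=0$ then every $H_r$ is of CM-type at every $r$-adic place. If $p>0$ then $L$ is of CM-type with respect to $S$.*

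*Proof.* For $p=0$ this is (1.5). For $p>0$ we use the $F$-gauge $\mathcal K=\bigoplus\mathcal K^i$ of $X_{\bar k}$, where $\mathcal K^i$ is the $i$'th step of the Nygaard filtration ([Ek1], [BMS: §8.1], [Bh: §3.3]). It has $W$-linear operators $\tilde F$ and $\tilde V$, of degrees $1$ and $-1$, with $\tilde F\tilde V=\tilde V\tilde F=p$. With $d:=\dim X$ it has the following properties.

- $\mathcal K^0=R\Gamma_{cris}$, and $\tilde V\colon\mathcal K^{j+1}\to\mathcal K^j$ is an isomorphism for $j<0$.
- $\mathcal K^d=\sigma_*R\Gamma_{cris}$, and $\tilde F\colon\mathcal K^{j-1}\to\mathcal K^j$ is an isomorphism for $j>d$.
- $\tilde F^d\colon\mathcal K^0\to\mathcal K^d$ is $F$.
- The derived quotient $\mathcal K/(\tilde F,\tilde V)$ is $R\Gamma(\Omega^j)[-j]$ in degree $j$.

A correspondence has a class in $H^{2d}(X\times X,\mathbf Z_p(d))$ ([Gr]). By the Künneth formula and Poincaré duality for $F$-gauges ([Ta]) it acts on $\mathcal K$, inducing its usual actions on crystalline and Hodge cohomology. Spreading it out, it also acts on $\mathcal E$.

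Let $0\le i\le d$, and let $\theta$ be a simple $S$-module over $\bar k$ that occurs in no $H^{n-j}(\Omega^j)$ with $j\neq i$. It suffices to show that $\theta$ occurs in no $\mathrm{gr}^jL$ with $j\ne i$.

The cone of $\tilde V\colon\mathcal K^{j+1}\to\mathcal K^j$ is a successive extension of the $R\Gamma(\Omega^s)[-s]$ with $s\le j$. So $\theta$ does not occur in the cokernel of $\tilde V^i\colon H^n(\mathcal K^i)\to H^n(\mathcal K^0)$. Since $F\tilde V^i=p^i\tilde F^{d-i}$, the image of this map in $L$ lies in $L^i$. Hence $\theta$ does not occur in $L/L^i$, which settles $j<i$.

The cone of $\tilde F\colon\mathcal K^{j-1}\to\mathcal K^j$ is a successive extension of the $R\Gamma(\Omega^s)[-s]$ with $s\ge j$. So $\theta$ does not occur in the cokernel of $\tilde F^{d-i}\colon H^n(\mathcal K^i)\to H^n(\mathcal K^d)$. The lattices $C_j:=p^{-j}FL^j$ increase with $j$, and by the same formula the image of this map in $\sigma_*L$ lies in $\sigma_*C_i$. Hence $\theta$ does not occur in $\sigma_*(L/C_i)$. As $\mathrm{gr}^jL$ is a quotient of $L^j/pL^{j-1}\cong\sigma_*(C_j/C_{j-1})$, this settles $j>i$. $\square$

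**Example.** i) If $h^i=0$ for $i\ne n/2$ then $(X,\emptyset)$ is of CM-type.

ii) Let $p=0$ and $n=2$. Suppose that at one place $x$ the single piece $H^0(X,\Omega^2)\otimes\mathbf C_\ell(-2)$ of (1.5) is stable under $G^0(H_\ell)$. Its composition factors account for all of the weight 2, and by self-duality their duals account for all of the weight 0. Every composition factor then has one weight at $x$, so $H_\ell^{ss}$ is of CM-type at $x$.

Two constructions are needed to state the main result.

First let $p=0$ and let $(X,S)$ be of CM-type. Let $A$ be a semi-simple subalgebra, complementary to the radical, of the $\mathbf Q$-algebra generated by $S$ in $\mathrm{End}(H_{sing})$. Each simple $A\otimes\bar{\mathbf Q}$-module $\rho$ occurs in $H^{n-i}(X,\Omega^i)\otimes\bar k$ for exactly one $i=:\tau(\rho)$. As the Hodge pieces are defined over $k$, the formula
$$t_\rho(\gamma):=\tau(\gamma^{-1}\rho),\qquad\gamma\in\mathrm{Gal}(\bar{\mathbf Q}/\mathbf Q),$$
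defines a function of $\gamma|_{k_0}$.

Next let $p>0$. Suppose given a finite product $O=\prod O_j$ of finite unramified extensions of $\mathbf Z_p$, an $O$-lattice $\Lambda=\bigoplus\Lambda_j$ with a continuous $O$-linear action of $\Gamma$, and a $\Gamma$-invariant function $\tau\colon\mathrm{Hom}(O,W)\to\mathbf N$. We make $\Lambda\otimes_{\mathbf Z_p}W$ an $F$-crystal by letting $F$ be $p^{\tau(\theta)}(1\otimes\sigma)$ on the eigenspace of $\theta\in\mathrm{Hom}(O,W)$. Let $\lambda_j$ be the mean of $\tau$ on $\mathrm{Hom}(O_j,W)$. By the invariance of $\tau$, $q^{\lambda_j}$ is an integral power of $p$. We write $H_p$ for $\Lambda\otimes\mathbf Q$, on which an element $g\in\Gamma$ of integral degree acts by $q^{\lambda_j\deg g}g$ on the $j$'th summand.

**Theorem 2.4.** *Suppose first that $p=0$.*

*i) The following are equivalent.*

- *(a) For some prime $\ell$, $H_\ell^{ss}$ is of CM-type at some $\ell$-adic place.*
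- *(b) For every prime $r$, $H_r^{ss}$ is of CM-type at every $r$-adic place.*
- *(c) There is a CM-motive $M$ over $k$, with coefficients in $\mathbf Q$ and unique up to isomorphism, such that $H_r^{ss}\cong M_r$ for every $r$.*

*ii) For a given $r$, $H_r$ is of CM-type at every $r$-adic place if and only if (c) holds and $H_r\cong M_r$.*

*iii) Let $(X,S)$ be of CM-type. Then $A$ acts on $M$, and there are $A$-linear isomorphisms $H_{sing}\cong M_{sing}$ of Hodge structures and $H_r\cong M_r$ of $\Gamma$-modules for all $r$. Each $t_\rho$ is a type of weight $n$ on $k_0$, and for any Hecke characters $\chi_\rho$ of $k_0$ of these types,*
$$M\otimes\bar{\mathbf Q}=\bigoplus_\rho\rho\otimes\chi_\rho\otimes R_\rho$$
*with Artin representations $R_\rho$ of $\Gamma$. The characteristic polynomials of the $F_b$ on $\chi_\rho\otimes R_\rho$ have coefficients in the character field $\mathbf Q(\rho)$.*

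*Suppose now that $p>0$ and that $L$ is of CM-type with respect to $S$, as is the case if $(X,S)$ is of CM-type.*

*iv) As an $F$-crystal with $\Gamma$-action, $L$ is associated to a triple $(O,\Lambda,\tau)$. Here $O$ lies in the $\mathbf Z_p$-algebra generated by $S$, the $\theta\in\mathrm{Hom}(O,W)$ correspond to the simple $S$-modules in $L/pL$, and $\tau(\theta)$ is the index of the Hodge piece in which $\theta$ occurs.*

*v) There are $q$-Weil numbers $\pi_s$ and Artin representations $R_s$ of $\Gamma$ with the following property. For every prime $r$, including $r=p$, there is a unipotent automorphism $u_r$ of $H_r$ commuting with $\Gamma$ such that, for every $\iota$, the action $g\mapsto u_r^{-\deg g}g$ of the elements of integral degree on $H_r\otimes\bar{\mathbf Q}_r$ is isomorphic to*
$$\bigoplus_s\iota(\pi_s)^{\deg}\otimes R_{s,\iota}.$$
*In particular $\Delta$ acts on $\Lambda$ and on all the $H_r$ through the same finite quotient and with the same character. After a finite extension of $k$, the crystalline cohomology modulo torsion over the perfect closure of $k$ comes from an $F$-crystal over $k_0$.*

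*Proof.* We begin with i). If (c) holds then $G^0(H_r^{ss})$ is a torus, so (b) holds by Lemma 2.2. Clearly (b) implies (a).

Assume (a) at the place $x$ and put $\iota:=x|_{\bar{\mathbf Q}}$. We claim that $H_\ell^{ss}\otimes\bar{\mathbf Q}_\ell$ is a sum of Hecke characters on an open subgroup. To prove this we may extend $k$, and so assume that $\Gamma$ maps into $G^0(H_\ell^{ss})$ and that $k_0$ is Galois over $\mathbf Q$. Write $H^{ss}_\ell\otimes\bar{\mathbf Q}_\ell=\bigoplus V_j$ with $V_j$ irreducible of dimension $d_j$. By Lemma 2.2 and Schur's lemma, $V_j$ has a single weight $a_j$ at $x$. By Lemma 1.7 there are $e>0$ and Hecke characters $\chi_j$ of $k_0$ with $(\det V_j)^e=\chi_{j,\iota}$. The type of $\chi_j$ takes the value $ed_ja_j$ at the identity.

Shrink $B$ so that $\ell$, the discriminant of $k_0$ and the norms of the conductors are invertible on it. Let $b$ be a point with $q_b$ prime, lying over the prime $v$ of $k_0$. Then $q_b$ splits completely in $k_0$. The $V_j$ divide the roots of $P_b$ into blocks. If $w$ is any valuation at $b$ extending $v$, then by (1.6) the mean of $w$ on the $j$'th block is $a_j$. Convexity and (1.2) give
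$$\sum_jd_ja_j^2\le\sum_\alpha w(\alpha)^2\le\sum_ih^ii^2=\sum_jd_ja_j^2 .$$
Hence $w$ is constant, equal to $a_j$, on the $j$'th block.

Lemma 1.3 now applies with $E=k_0$. For a root $\alpha$ and an embedding $\gamma$ of $k_0$ we may therefore define $t_\alpha(\gamma):=w(\alpha)$, where $w$ is any valuation with $w\circ\gamma=v$. The values of $t_\alpha$ are among the $a_j$, so they are integers between $0$ and $n$. For a complex conjugation $c$ we have
$$t_\alpha(c\gamma)=w(c\alpha)=w(q_b^n/\alpha)=n-t_\alpha(\gamma).$$
Thus $t_\alpha$ belongs to the finite set of types of weight $n$ on $k_0$ with values in $\{0,\dots,n\}$. Choose a Hecke character $\psi_t$ for each $t$ in this set, and shrink $B$ accordingly. By (1.6) and Kronecker's theorem, $\alpha/\psi_{t_\alpha}(v)$ is a root of unity. Lemma 1.4 proves the claim.

Return to the original $k$. By Lemma 1.8, $H_\ell^{ss}\otimes\bar{\mathbf Q}_\ell=\bar M_\iota$ for a CM-motive $\bar M$ with coefficients in $\bar{\mathbf Q}$. Comparing Frobenius traces by means of that lemma and (1.1), we get $H_r^{ss}\otimes\bar{\mathbf Q}_r\cong\bar M_{\iota'}$ for all $r$ and $\iota'$. Lemma 1.9 with $A=\mathbf Q$ gives $M$. It is unique by Lemma 1.8.

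In ii) the condition $H_r\cong M_r$ is sufficient, again by Lemma 2.2. Conversely, suppose all the $\mu_x$ are central in $G:=G^0(H_r)$. Then (c) holds by i), so $G$ is solvable. Let $Z$ be the largest central torus of $G$. All the $\mu_x$ factor through $Z$, so a faithful representation of $G/Z$, regarded as a representation of an open subgroup of $\Gamma$, has only the weight 0. It has finite image by Lemma 1.7. As $G$ is connected, $G=Z$, and $H_r$ is semi-simple.

For iii), Lemma 2.3 and ii) show that $H_r\cong M_r$ for all $r$. By Lemma 1.8, $\mathrm{Hom}_A(\rho,H_r\otimes\bar{\mathbf Q}_r)$, formed by means of $\iota$, is the realisation of a CM-motive $M_\rho$. Let $e_\rho\in A\otimes\mathbf Q(\rho)$ be the central idempotent of $\rho$. The trace of $F_b^m$ on this realisation is $\mathrm{Tr}(e_\rho F_b^m)/\dim\rho$. By (1.1) it is the image under $\iota$ of an element of $\mathbf Q(\rho)$ independent of $r$ and $\iota$. So $M_\rho$ is independent of $r$ and $\iota$, and its Frobenius polynomials have coefficients in $\mathbf Q(\rho)$.

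Given $\gamma\in\mathrm{Gal}(\bar{\mathbf Q}/\mathbf Q)$, choose a place $x$ with $x|_{\bar{\mathbf Q}}=\iota\gamma$. The scalar extension of $\rho$ by $\iota$ is the scalar extension of $\gamma^{-1}\rho$ by $x$. By (1.5), the only weight of $M_{\rho,\iota}$ at $x$ is therefore $\tau(\gamma^{-1}\rho)$. It follows that every character of $\mathcal S$ in $M_\rho$ equals $t_\rho$. Hence $t_\rho$ is a type, of weight $n$ by (1.1), and $R_\rho:=M_\rho\otimes\chi_\rho^{-1}$ is an Artin representation. By Lemma 1.9, $\bigoplus\rho\otimes M_\rho$ descends to $\mathbf Q$ with its $A$-action, and the resulting motive is $M$. The $A[\Gamma]$-modules $H_r$ and $M_r$ are isomorphic, as they become so over $\bar{\mathbf Q}_r$.

The $A$-modules $H_{sing}$ and $M_{sing}$ have the same character, so they are isomorphic. In the complexification of either, the $\rho$-isotypical part has Hodge type $(\tau(\rho),n-\tau(\rho))$. Any $A$-linear isomorphism is thus an isomorphism of Hodge structures.

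We turn to iv). Let $A_p\subseteq\mathrm{End}(L)$ be the $\mathbf Z_p$-algebra generated by $S$. It commutes with $F$, so it is finite over $\mathbf Z_p$. Modulo its radical it is a product of matrix algebras over finite fields $\kappa_j$. Lift the corresponding central idempotents to orthogonal idempotents $e_j$ with sum 1, and lift a generator of $\kappa_j$ to $y_j\in e_jA_pe_j$. The ring $\mathbf Z_p[y_j]$, with unit $e_j$, is local with residue field $\kappa_j$. By Hensel's lemma it contains $O_j:=W(\kappa_j)$.

Put $O:=\prod O_j$. It lifts the centre of $A_p/\mathrm{rad}$, so the simple $A_p\otimes\bar k$-modules correspond bijectively, by their central characters, to the $\theta\colon O\to W$. We have $L=\bigoplus L_\theta$ and $FL_\theta\subseteq L_{\sigma\theta}$. By disjointness, $\mathrm{gr}^iL_\theta\ne0$ for a single $i=\tau(\theta)$, which means that $FL_\theta=p^{\tau(\theta)}L_{\sigma\theta}$. As $\Gamma$ commutes with $F$ and $O$, the function $\tau$ is $\Gamma$-invariant. As in [Ek], let $F'$ be $p^{-\tau(\theta)}F$ on $L_\theta$. Then $(L,F')$ is a unit root crystal, and we take $\Lambda:=L^{F'=1}$.

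It remains to prove v). The operator which is $p^{\tau(\theta)}$ on $L_\theta$ lies in $O\otimes W(k_0)$. It is therefore an automorphism of the overconvergent isocrystal underlying $\mathcal E$. So $(\mathcal E,F')$ is, after shrinking $B$, an overconvergent unit root $F$-isocrystal, and the associated representation of $\pi_1(B)$ ([Cr]) is $\Lambda\otimes\mathbf Q$. At a point with $q_b=p^f$ we have $F^f=q_b^{\lambda_j}F'^f$ on the $j$'th summand. Hence $P_b$ is the characteristic polynomial of $F_b$ on $H_p$. Moreover, by Tsuzuki's finite monodromy theorem ([Ts], cf. [Ko: §§2, 4]), after a finite extension of $k$ the action on $\Lambda$ factors through $\pi_1(Y)$, where $Y$ is a smooth projective variety with function field $k$.

Fix $\ell\ne p$ and an embedding $\iota$ into $\bar{\mathbf Q}_\ell$. We claim that on some open normal subgroup $\Gamma_1$, $H_\ell^{ss}\otimes\bar{\mathbf Q}_\ell$ is a sum of characters $\iota(\pi)^{\deg}$ with $\pi$ a $q$-Weil number. As we may extract roots of $\pi$, the claim is insensitive to extensions of $k$, and we may assume that $Y$ exists over $k$.

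The image of $\Delta$ in $\pi_1(Y)^{ab}$ is finite ([K-L: Thm. 2]). So a power of the determinant of the $j$'th summand of $H_p$ is $c_j^{\deg}$ for some $c_j\in\mathbf Q_p^\times$, and $c_j$ is algebraic by (1.1). Embed $\bar{\mathbf Q}$ in $\bar{\mathbf Q}_p$ and let $E$ be a Galois number field containing the $c_j$. For each $b$ the summands of $H_p$ divide the roots of $P_b$ into blocks. The valuation at $b$ given by our embedding is constant, equal to $\lambda_j$, on the $j$'th block, and the product of each block has a power in $E$.

By Lemma 1.3, each root $\alpha$ defines a function $w\mapsto w(\alpha)$ from the places of $E$ above $p$ to the set of the $\lambda_j$. There are only finitely many such functions. For each one that occurs, choose a pair $(b,\alpha)$ giving rise to it and a number $\pi$ with $\pi^{\deg F_b}=\alpha$. By Kronecker's theorem, every root of every $P_b$ is a root of unity times one of the $\pi^{\deg F_b}$. Lemma 1.4 proves the claim.

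Over the original $k$, each irreducible constituent of $H_\ell^{ss}\otimes\bar{\mathbf Q}_\ell$ is thus contained in some $\iota(\pi)^{\deg}\otimes\bar{\mathbf Q}_\ell[\Gamma/\Gamma_1]$. This gives $\pi_s$ and $R_s$ such that the sum in v) is $H_\ell^{ss}\otimes\bar{\mathbf Q}_\ell$. By (1.1) and density, the same data describe $H_r^{ss}$ for all $r\ne p$ and all $\iota$. They do so for $r=p$ as well. Indeed, the roots of $P_b$ of valuation $\lambda$, divided by $q_b^\lambda$, are the eigenvalues of $F_b$ on $\bigoplus_{\lambda_j=\lambda}\Lambda_j$, and we apply density to this continuous representation.

In particular $\Delta_1:=\Delta\cap\Gamma_1$ acts unipotently on every $H_r$. For $r\neq p$ it acts semi-simply ([De1: 3.4.1]), and hence trivially. For $r=p$, let $U$ be the Zariski closure of its image in $GL(\Lambda_j\otimes\mathbf Q)$. Being unipotent, $U$ is connected, so it is unchanged if we extend $k$ so that $\Gamma=\Gamma_1$ and $Y$ exists. If $U\ne1$, the dual of the non-zero vector group $U^{ab}$ embeds equivariantly in $H^1_{\acute et}(Y_{\bar k_0},\mathbf Q_p)$. The eigenvalues of $F_b$ on this space, the slope 0 part of $H^1_{cris}$, have absolute value $q_b^{1/2}$. Its eigenvalues on $\mathrm{Lie}\,U\subseteq\mathrm{End}(\Lambda_j\otimes\mathbf Q)$ are quotients of roots of $P_b$ and have absolute value 1. This contradiction shows that $U=1$.

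The elements of integral degree therefore act on $H_r$ through an extension of $\mathbf Z$ by the finite group $\Delta/\Delta_1$. Let $\phi$ have degree 1 and let $u_r$ be its unipotent part on $H_r$. Some power $\phi^m$ is central in the extension. So $u_r^m$, and with it $u_r$, commutes with the action. In the representation $g\mapsto u_r^{-\deg g}g$, the subgroup of finite index generated by $\phi^m$ acts semi-simply. This representation is thus semi-simple, and it has the same character as $H_r$. It is therefore $H_r^{ss}$, as required.

Finally, the crystalline cohomology modulo torsion over the perfect closure of $k$ is $L^\Gamma$. Once $\Delta$ acts trivially on $\Lambda$, this is the scalar extension of the $F$-crystal $(\Lambda\otimes W(\bar k_0))^\Gamma$ over $k_0$. $\square$

**Remark.** i) Parts iii)–v) contain [Ek: Thm. 2.4]. If $k$ is a number field and $\rho$ has multiplicity one, then $\chi_\rho\otimes R_\rho$ is a Hecke character with values in $\mathbf Q(\rho)$. So iii) is the common extension of parts iii) and iv) of that theorem asked for in the second remark following it. Part v) proves the geometric constancy predicted in the first remark.

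ii) The plan of twisting by a Hecke character, applying Kronecker's theorem and removing the unipotent part by class field theory is Ekedahl's. He uses the algebraicity of $S$ to carry the isotypical decomposition over to crystalline cohomology. Here (1.2) and Lemma 1.3 replace that step. The comparison of Frobenius eigenvalues with Hodge cocharacters through Newton polygons goes back to Serre and Pink (cf. [Pi]). For compatible systems already known to be potentially abelian, the link with the Taniyama group is treated by Böckle and Hui ([B-H]), who also prove that the largest potentially abelian quotient of the monodromy group is independent of $\ell$.

iii) Koshikawa ([Ko]) proved isotriviality for semi-simple overconvergent $F$-isocrystals whose Frobenius eigenvalues are units at *all* places above $p$, and our use of Tsuzuki's theorem follows his. For algebraic $S$ the finiteness of the action of $\Delta$ on $\Lambda$ can also be approached through his result. For general $S$ only one place above $p$ is under control at the outset.

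iv) We do not know how to remove the semi-simplification in (c) at a prime where the hypothesis of ii) is not given, nor whether $u_r=1$. Both are cases of the semi-simplicity conjecture. We also do not claim that the isomorphisms of iii) respect the comparison isomorphisms, so nothing is asserted about periods.

## 3. Applications to the Fontaine–Mazur conjecture.

In this section $p=0$ and $X$ is arbitrary. The unramified Fontaine–Mazur conjecture predicts that an admissible representation with only the weight 0 has finite image. For representations coming from geometry, Kisin and Wortmann ([K-W]) deduce this from the Tate and semi-simplicity conjectures. For adjoint representations Theorem 2.4 gives it unconditionally, and after semi-simplification a single place is enough.

**Proposition 3.1.** *Let $k$ be a number field and $\ell$ any prime.*

*i) If the inertia group of one place above $\ell$ acts on $\mathrm{Lie}\,G^0(H_\ell^{ss})$ through a finite quotient, then so does $\Gamma$.*

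*ii) If the inertia groups of all places above $\ell$ act on $\mathrm{Lie}\,G^0(H_\ell)$ through finite quotients, then so does $\Gamma$, and $H_\ell$ is semi-simple.*

*Proof.* If the inertia group has finite image, the adjoint representation has only the weight 0 at the corresponding places $x$. So $\mu_x$ is central. By parts i) and ii) of Theorem 2.4, respectively, the group in question is a torus, and a torus acts trivially on its Lie algebra. $\square$

The strongest statement one could hope for in this direction is that *every* subquotient of $H_\ell\otimes\bar{\mathbf Q}_\ell$ with a single weight at each place is a Hecke character times an Artin representation. We can prove this only under a condition on the position of that weight. The rest of the cohomology need not be of CM-type.

**Proposition 3.2.** *Let $V\neq0$ be a subquotient of $H_\ell\otimes\bar{\mathbf Q}_\ell$ with a single weight $a(x)$ at each $\ell$-adic place $x$. Suppose that, for some open subgroup of $\Gamma$, no composition factor of $H_\ell\otimes\bar{\mathbf Q}_\ell$ has at any $x$ both a weight less than $a(x)$ and a weight greater than $a(x)$. Then $V\cong\chi_\iota\otimes R_\iota$ for a Hecke character $\chi$ of $k_0$ and an Artin representation $R$ of $\Gamma$.*

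*Proof.* Apply Lemma 1.7 i) to $\det V$. It shows that $a(x)=t(\iota^{-1}x|_{k_0})$ for an integer valued function $t$ which is proportional to a type. So $t$ is a type, and it has weight $n$ by (1.1). Let $\chi$ be a Hecke character of type $t$. We must show that $V\otimes\chi_\iota^{-1}$ has finite image. We may therefore assume that the open subgroup is $\Gamma$ and that $k_0$ is Galois over $\mathbf Q$.

Let $V_j$ be the composition factors of $H_\ell\otimes\bar{\mathbf Q}_\ell$, those of $V$ being among them. After shrinking $B$, let $b$ be a point with $q_b$ prime, lying over $v$, and let $I_j$ be the block of roots of $P_b$ belonging to $V_j$. Given any valuation $w$ at $b$, choose $\gamma$ with $w\circ\gamma=v$ and $x$ with $x|_{k_0}=\iota\gamma$, and put $a:=a(x)$. By Lemma 1.7 i) and (1.6), the sum of $w$ over $I_j$ is the sum of the weights of $V_j$ at $x$. Hence
$$\sum_\alpha|w(\alpha)-a|\ \ge\ \sum_j\Bigl|\sum_{\alpha\in I_j}(w(\alpha)-a)\Bigr|\ =\ \sum_ih^i|i-a|\ \ge\ \sum_\alpha|w(\alpha)-a|,$$
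where the equality is the hypothesis on the weights and the last inequality is (1.2).

The first inequality is therefore an equality on each block. On a block belonging to $V$ the inner sum is 0, so there $w(\alpha)=a=w(\chi(v))$. As $w$ was arbitrary, $\alpha/\chi(v)$ is a root of unity. By Lemma 1.4 the group $G^0(V\otimes\chi_\iota^{-1})$ is unipotent, and Lemma 1.7 ii) finishes the proof. $\square$

**Example.** The condition on composition factors holds automatically if, for each $x$, $a(x)$ is either the least or the greatest $i$ with $h^i\ne0$.
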